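\documentclass[11pt, twoside]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\H}{{\mathbb H}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ov}{\overline}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Escaping Fatou components with two rank 1 limit functions:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Benini, Saracco and Zedda on invariant
escaping Fatou components of the transcendental H\'enon maps
$F(z,w)=(f(z)+aw,z)$. The main tools are the contraction principle and
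Harnack's inequality. One clause of the original theorem, on the size of the
limit sets, is false as stated. We show this, and we prove that clause in its
sharp form.
\end{abstract}

\section{Introduction}

Let $F$ be a holomorphic automorphism of $\C^2$, and regard its iterates as
maps into $\P^2=\C^2\cup\ell^\infty$. The \emph{Fatou set} is the largest open
set on which they form a normal family, and its connected components are the
\emph{Fatou components}. A \emph{limit function} of a component $U$ is a
locally uniform limit $h:U\ra\P^2$ of iterates $F^{n_k}$ with $n_k\ra\infty$,
and $h(U)$ is then a \emph{limit set}. The component is \emph{invariant} if
$F(U)=U$, and \emph{escaping} if all its limit sets lie in the line at infinity
$\ell^\infty$.

For a polynomial H\'enon map, all escaping orbits tend to the same point of
$\ell^\infty$. Transcendental H\'enon maps behave differently. Arosio, Benini,
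Forn\ae ss and Peters \cite[Section 5]{ABFP} found one with an escaping
component biholomorphic to the product of a half plane and $\C$, on which the
limit function is still constant. Benini, Saracco and Zedda
\cite[Theorem 1.2]{BSZ} then found escaping components with two nonconstant
limit functions. The purpose of this paper is to give a short proof of their
theorem. To state it, we identify $[p:q:0]\in\ell^\infty$ with
$p/q\in\C\cup\{\infty\}$, and we set
$$
\H:=\{z\in\C:\Re z>0\},\qquad \Sigma:=\C\setminus(-\infty,0]\subset\ell^\infty .
$$

\begin{thm}[Escaping components with two limit functions]\label{thm:main}
Let $a>1$, let $f$ be a transcendental entire function bounded in some right
half plane, and put
$$
F(z,w)=(f(z)+aw,z),\qquad L(z,w)=(aw,z).
$$
\begin{enumerate}
\item There is an invariant escaping Fatou component $U$ of $F$ with precisely
two limit functions $h_1\neq h_2$, and each of them has generic rank 1.
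\item Both $h_1(U)$ and $h_2(U)$ contain $\Sigma$.
\item There are an open set $A\subset U$ with $F(A)=A$ and a biholomorphism
$\phi:A\ra\H\times\H$ such that $\phi\circ F=L\circ\phi$.
\item For $f(z)=e^{-z}$ we have $A=U$. Thus $U$ is biholomorphic to
$\H\times\H$, the conjugacy holds on the whole of $U$, and
$h_1(U)=h_2(U)=\Sigma$.
\end{enumerate}
\end{thm}

Parts 1, 3 and 4 contain the corresponding parts of \cite[Theorem 1.2]{BSZ}.
Part 2 is weaker than the statement made there, namely that $h_1(U)$ and
$h_2(U)$ contain all of $\C\setminus\{0\}$. \emph{That statement is false}: by
part 4, for $f(z)=e^{-z}$ both limit sets omit the negative real axis, and
$\Sigma$ is the largest set for which part 2 holds. The slip is in the proof of
\cite[Proposition 3.3]{BSZ}, which uses that $z/w$ takes every value on a
product of right half planes, whereas it takes only the values in $\Sigma$. In
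Section~\ref{sect:omitted} we check that choosing another Fatou component does
not restore the original statement.

We keep several ideas from \cite{BSZ}, which in turn builds on \cite{ABFP}: the
invariant product of half planes, the construction of $\phi$ as
$\lim L^{-n}\circ F^n$, and the use of an exponential bound on orbits to control
the harmonic functions $\Re z_n$, where $z_n$ is the first coordinate of $F^n$.
The same scheme was later applied to $f(z)=e^{-z^m}$ by Beltrami, Benini and
Saracco \cite{BBS} and by Beltrami \cite{Bel}. Those papers also use the
maximum principle, as we do, to get past the poles of the limit functions.

The proof is shortened in two ways. First, we begin with the conjugacy, and a
single contraction argument, the one familiar from the inverse function
theorem, shows that it is a bijection onto $\H\times\H$. Parts 1 and 2 then
reduce to properties of the function $z/w$. This removes the separate proof of
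nonconstancy, the estimates on disks needed for Rouch\'e's theorem, and the use
of Hurwitz's theorem in two variables. Second, for part 4 we estimate orbits on
just one circle and apply Harnack's inequality inside it. This takes the place
of the slow growth results of \cite[Section 2]{BSZ}, of the local analysis of
the analytic set $\{h_1=0,\infty\}$, and of the plurisubharmonic method with
its splitting of a circle into a good and a bad part. No result from the papers
above is used.

\subsection*{Notation}
We give $\C^2$ the norm $\|(z,w)\|=\max(|z|,|w|)$, and we write
$$
W_t:=\{(z,w)\in\C^2:\Re z>t,\ \Re w>t\}.
$$
The iterates have the form $F^n=(z_n,z_{n-1})$, where the $z_n$ are entire
functions on $\C^2$ satisfying
\begin{equation}\label{eq:recurrence}
z_{n+1}=f(z_n)+az_{n-1}.
\end{equation}
All references to statements in \cite{BSZ} are to its arXiv version.

\section{An escaping Fatou component with two limit functions of rank 1}
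\label{sect:proof}

This section contains the whole proof of Theorem~\ref{thm:main}. Choose $M>0$
and $R$ with $|f(z)|\leq M$ for $\Re z>R$, and increase $R$ so that
$$
R>\Delta:=\frac{M}{a-1}.
$$
On $W_R$ we have $\Re(f(z)+aw)>aR-M>R$, so $F(W_R)\subset W_R$. Therefore
$$
A:=\bigcup_{n\geq0}F^{-n}(W_R)
$$
is an increasing union of domains. In particular $A$ is a domain, and $F(A)=A$.

\subsection{Conjugacy with the linear part}

\begin{prop}[Linearization]\label{prop:conjugacy}
The maps $\phi_n:=L^{-n}\circ F^n$ converge locally uniformly on $A$ to a
biholomorphism $\phi:A\ra\H\times\H$, and $\phi\circ F=L\circ\phi$.
\end{prop}

\begin{proof}
We have $\phi_0=\Id$ and $\phi_{n+1}-\phi_n=L^{-n-1}(f(z_n),0)$. Since
$L^2=a\Id$ and $|f(z_n)|\leq M$ on $W_R$, the maps $\phi_n$ converge uniformly
on $W_R$ to $\phi=\Id+\psi$, where
$$
\psi=\sum_{j\geq1}a^{-j}\bigl(f(z_{2j-1}),f(z_{2j-2})\bigr),
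\qquad \|\psi\|\leq\Delta .
$$
As $R>\Delta$, it follows that $\phi(W_R)\subset\H\times\H$. The identity
$\phi_{n+k}=L^{-k}\circ\phi_n\circ F^k$ now gives uniform convergence on each
$F^{-k}(W_R)$, and the relation $\phi\circ F=L\circ\phi$ on $A$. Since $L$ is an
automorphism of $\H\times\H$, it also gives $\phi(A)\subset\H\times\H$.

We claim that each $Q\in W_{R+3\Delta}$ has exactly one preimage under $\phi$ in
$W_R$. These preimages are the fixed points of the map $T:=Q-\psi$, which sends
$W_R$ into the closed bidisk $K\subset W_{R+2\Delta}$ with center $Q$ and radius
$\Delta$. If $P\in K$ and $\|v\|=1$, then $P+tv\in W_R$ for $|t|<2\Delta$, so
Cauchy's estimate yields $\|D\psi(P)v\|\leq1/2$. Hence $T$ is a contraction of
the convex compact set $K$, and the claim follows.

Now let $Q\in\H\times\H$ be arbitrary. For all large $n$ we have
$L^n(Q)\in W_{R+3\Delta}$, so by the claim and the relation
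$\phi\circ F^n=L^n\circ\phi$, the point $Q$ has exactly one preimage in
$F^{-n}(W_R)$. These sets increase to $A$. Thus $\phi:A\ra\H\times\H$ is a
holomorphic bijection, and hence a biholomorphism.
\end{proof}

\subsection{The limit functions and their images}

Write $\phi=(\zeta,\omega)$. Since $F^n=L^n\circ\phi_n$ and $L^2=a\Id$, we have
\begin{equation}\label{eq:asymptotics}
a^{-n}F^{2n}\ra(\zeta,\omega),\qquad a^{-n}F^{2n+1}\ra(a\omega,\zeta)
\end{equation}
locally uniformly on $A$.

\begin{prop}[Limit functions]\label{prop:limits}
The domain $A$ lies in an invariant Fatou component $U$, on which $F^{2n}$ and
$F^{2n+1}$ converge locally uniformly to maps $h_1,h_2:U\ra\ell^\infty$. These
maps are distinct, have generic rank 1, and satisfy $h_1(A)=h_2(A)=\Sigma$.
\end{prop}

\begin{proof}
The functions $\zeta$ and $\omega$ have no zeros. So by \eqref{eq:asymptotics},
the even and the odd iterates converge in $\P^2$, locally uniformly on $A$, to
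$$
h_1=[\zeta:\omega:0],\qquad h_2=[a\omega:\zeta:0].
$$
Hence the connected set $A$ lies in a Fatou component $U$. The automorphism $F$
permutes the Fatou components and preserves $A$, so $F(U)=U$. Any two
subsequential limits of $F^{2n}$ on $U$ agree on $A$, and hence on $U$ by the
identity principle. By normality $F^{2n}$ converges on $U$, and the same holds
for $F^{2n+1}$. The limits take values in $\ell^\infty$, again by the identity
principle.

The function $z/w$ is a submersion from $\H\times\H$ onto $\Sigma$. Indeed, the
arguments of two points of $\H$ differ by less than $\pi$, and conversely
$re^{i\theta}=re^{i\theta/2}/e^{-i\theta/2}$ for $r>0$ and $|\theta|<\pi$. By
Proposition~\ref{prop:conjugacy}, $h_1=\zeta/\omega$ is therefore a submersion
from $A$ onto $\Sigma$, and so is $h_2=a/h_1$. In particular each $h_i$ has rank
1 outside a proper analytic subset of $U$. Finally $h_1\neq h_2$, since $h_1^2$
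is not constant.
\end{proof}

Every subsequence of iterates has infinitely many indices of the same parity,
so $h_1$ and $h_2$ are the only limit functions of $U$. This proves parts 1, 2
and 3 of Theorem~\ref{thm:main}.

\subsection{The shape of $U$ when $f(z)=e^{-z}$}

We use Harnack's inequality in its classical form: if $v\geq0$ is harmonic in a
disk with center $P$ and radius $r$, and $Q$ is at distance $\rho<r$ from $P$,
then $v(P)\geq\frac{r-\rho}{r+\rho}\,v(Q)$.

\begin{prop}[Absorption]\label{prop:absorbing}
If $f(z)=e^{-z}$, then $U=A$.
\end{prop}

\begin{proof}
Otherwise, since $U$ is connected, there is a point $P\in U\cap\partial A$.
Take a Euclidean ball $B\subset U$ centered at $P$ and a point $Q\in A\cap B$,
and let $\Lambda$ be the complex line through $P$ and $Q$. On the disk
$\Lambda\cap B$ the functions $h_1,h_2$ are meromorphic and finite at $Q$, so
they have at most countably many poles. We can therefore choose a disk
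$D\Subset\Lambda\cap B$, centered at $P$ and containing $Q$, with no pole on
$\partial D$.

On $\partial D$ the maps $F^n=[z_n:z_{n-1}:1]$ converge uniformly to $[h_1:1:0]$
for even $n$ and to $[h_2:1:0]$ for odd $n$. So there is a constant $C$ with
$|z_n|\leq C|z_{n-1}|$ on $\partial D$ for all large $n$, and
$\max_{\partial D}|z_n|$ grows at most exponentially. By \eqref{eq:recurrence},
there is then $c>0$ such that
$$
e^{-\Re z_n}=|z_{n+1}-az_{n-1}|\leq e^{cn}
\qquad\text{on $\partial D$, for all $n\geq1$.}
$$
Thus the harmonic functions $\Re z_n+cn$ are nonnegative on $\partial D$, and
hence on $D$. Harnack's inequality gives $\kappa>0$, independent of $n$, with
$$
\Re z_n(P)+cn\geq\kappa\,\bigl(\Re z_n(Q)+cn\bigr).
$$
Since $\zeta(Q),\omega(Q)\in\H$, by \eqref{eq:asymptotics} there is $\delta>0$
such that $\Re z_n(Q)\geq\delta a^{n/2}$ for large $n$. It follows that
$\Re z_n(P)\ra+\infty$, so $F^n(P)\in W_R$ for large $n$. Then $P$ belongs to
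the open set $A$, which contradicts $P\in\partial A$.
\end{proof}

Together with Propositions~\ref{prop:conjugacy} and \ref{prop:limits}, this
gives part 4 and completes the proof of Theorem~\ref{thm:main}.

\section{Values omitted by the limit functions when $f(z)=e^{-z}$}
\label{sect:omitted}

The component $U$ above contains $W_R$, so it is the one constructed in
\cite{BSZ}, and we have seen that its limit sets equal $\Sigma$ when
$f(z)=e^{-z}$. In this section, which is not needed for Theorem~\ref{thm:main},
we show that no other component of this map satisfies the first two clauses of
\cite[Theorem 1.2]{BSZ} either.

\begin{prop}[Negative values are omitted]\label{prop:omitted}
Let $F(z,w)=(e^{-z}+aw,z)$ with $a>1$, and let $h$ be a nonconstant limit
function of any invariant escaping Fatou component $V$ of $F$. Then $h$ takes no
value in $(-\infty,0)$.
\end{prop}

\begin{proof}
Write $h=\lim F^{n_k}$. Then $F^{n_k\pm1}$ converges on $V$ to
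$h^\pm:=h\circ F^{\pm1}$, which is also nonconstant. Suppose that $h$ is
negative at some point. Through that point take a small disk in $V$, contained
in a complex line, on which none of $h,h^+,h^-$ is constant. By the open mapping
theorem $h$ is negative at uncountably many points of this disk, while $h^\pm$
have at most countably many zeros and poles there. So it contains a smaller
closed disk $\ov D$, with center $P$, such that $h(P)<0$ and $h,h^+,h^-$ omit
$0$ and $\infty$ on $\ov D$.

Let $m\in\{n_k-1,n_k\}$. As $k\ra\infty$, uniformly on $\ov D$, we have
$|z_m|\ra\infty$, while the ratios $z_{m\pm1}/z_m$ stay bounded. By
\eqref{eq:recurrence} we get $e^{-\Re z_m}\leq C|z_m|$ for some constant $C$,
so the principal argument satisfies $|\Arg z_m|\leq\pi/2+o(1)$ uniformly on
$\ov D$. For large $k$ the functions
$$
\theta_k:=\Arg z_{n_k}-\Arg z_{n_k-1}
$$
are thus harmonic on $D$, with $|\theta_k|\leq\pi+o(1)$. A subsequence converges
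locally uniformly to a harmonic function $\theta$ with $|\theta|\leq\pi$ and
$e^{i\theta}=h/|h|$. Since $h(P)<0$, we have $\theta(P)=\pm\pi$, so $\theta$ is
constant by the maximum principle. Then $h$ is real on $D$, which contradicts
the open mapping theorem.
\end{proof}

\end{document}
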